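\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\iy}{\infty}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}

\begin{document}

\begin{center}
{\large\bf Spectral data characterization for Sturm-Liouville operators\\ with measure coefficients on finite and infinite trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
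\end{center}

{\bf Abstract.} We study the inverse spectral problem for the equation $-u''=\la u\om$ on a compact metric tree. The coefficient $\om$ is an arbitrary finite measure, and the tree may have infinitely many edges. We prove that the boundary Green kernel determines the tree and the measure, and we give explicit necessary and sufficient conditions for a kernel to be the boundary Green kernel of a measure. These conditions contain no asymptotics and no auxiliary equation. We also prove stability and obtain a Borg-Levinson theorem for Sturm-Liouville operators on infinite trees.

\section{Introduction}

The purpose of this paper is to describe the boundary spectral data of second-order differential operators on metric trees. On an interval, the model for such a description is Krein's theory of strings \cite{KK74}, which requires neither smoothness of the mass distribution nor asymptotics of the data. We obtain its counterpart for compact trees of finite mass, with finitely or infinitely many edges.

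For finite trees, uniqueness theorems and reconstruction procedures are due to Belishev \cite{Bel04}, Brown and Weikard \cite{BW05}, Yurko \cite{Yur05}, Belishev and Vakulenko \cite{BV06}, and Avdonin and Kurasov \cite{AK08}. Stability has been studied recently in \cite{Bond25, CB26, Kuz26}. These methods begin on a pendant edge and move inward. An infinite tree, such as a self-similar binary tree, need not have a pendant edge. Boundary maps for infinite graphs are studied in \cite{Car12, JKS19}, but we know of no uniqueness theorem for the corresponding inverse problem.

Existence is a harder question, because boundary data on a tree are overdetermined. For the star-shaped graph with equal edges and potentials in $L_2$, Bondarenko \cite{Bond20} characterized the eigenvalues and the weight matrices by means of the matrix Sturm-Liouville operator (see also \cite{Bond21}). Besides asymptotics and completeness, her criterion requires the solution of an infinite linear system to be diagonal. Thus the relations that the graph imposes on the data remain implicit. Other existence theorems for stars use the spectra of the separate edges: see Pivovarchik \cite{Piv07} for potentials, \cite{PRT13} for point masses, and Eckhardt \cite{Eck16} for arbitrary strings. Trees with finitely many point masses and two prescribed spectra are constructed in \cite{Piv09}.

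We consider a connected metric tree with finitely or countably many edges of finite positive length. Its vertices have finite degrees different from $2$. The vertices of degree $1$ are the {\it leaves}. The other vertices are called {\it interior}, and we suppose that there is at least one. Let $(T,d)$ be the metric completion of the tree. We assume that $T$ is compact. The points added by the completion are the {\it ends}. The {\it boundary} $X$ consists of the leaves and the ends. A {\it branch} at an interior vertex $v$ is a connected component $B$ of $T\setminus\{v\}$, and $X_B:=X\cap B$.

Let $\om$ be a nonzero finite positive Borel measure on $T$. It may have atoms and may charge the boundary. Denote by $H^1$ the space of continuous functions on $T$ that are absolutely continuous on the edges and satisfy $\int_T|u'|^2dx<\iy$. Given a finitely supported function $f$ on $T$, we call $u\in H^1$ a {\it solution with the source} $f$ if
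\begin{equation}\label{weak}
\int_T u'\chi'\,dx-\la\int_T u\chi\,d\om=\sum_y f(y)\chi(y),\qquad \chi\in H^1.
\end{equation}
For $f=0$, this is the equation $-u''=\la u\om$ with the Kirchhoff conditions at the interior vertices and the Neumann condition on $X$. It has eigenvalues $0=\la_0<\la_1\le\dots$ and real eigenfunctions $\varphi_n$, orthonormal in $L_2(\om)$.

\begin{df}
For $\la\notin\{\la_n\}$, let $G(\la;\cdot,y)$ be the solution with the unit source $\delta_y$ at $y$. The restriction of $G$ to $X\times X$ is the {\it boundary Green kernel} of $\om$.
\end{df}

By the spectral theorem,
\begin{equation}\label{expG}
G(\la;x,y)=G_\iy(x,y)+\sum_n\frac{\varphi_n(x)\varphi_n(y)}{\la_n-\la},
\end{equation}
where $G_\iy$ is the reproducing kernel of the subspace of functions in $H^1$ that vanish $\om$-almost everywhere. If $\om$ has full support, then $G_\iy=0$, and the boundary Green kernel is the generating function of the spectral data $\{\la_n,\varphi_n|_X\}$. On a finite tree it equals $-M^{-1}(\la)$, where $M$ is the Weyl matrix defined as in \cite{Bond20}.

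\begin{ip}\label{ip}
Given the boundary Green kernel, find $T$ and $\om$.
\end{ip}

We prove that the solution of Inverse Problem~\ref{ip} is unique, and we find necessary and sufficient conditions for its existence (Proposition~\ref{prop:nc} and Theorem~\ref{thm:sc}). The conditions are stated directly in terms of $G$. The operators $-y''+qy$ reduce to \eqref{weak} by a change of variables, which gives a uniqueness theorem for potentials on infinite trees (Theorem~\ref{thm:SL}). We do not treat graphs with cycles, and we do not determine which kernels correspond to a prescribed smoothness class of coefficients.

Our method cuts the tree at an arbitrary interior vertex $v$ without passing through the edges between $v$ and the boundary. Algebraic relations between the values of $G$ give $G(\la;v,v)$ only up to the square of an unknown meromorphic function. The main observation is that this is enough to find the sign of $G(\la;v,v)$ on the real axis, and the sign determines the function. Several ingredients are known. The algebraic relations are a multiplicative form of Buneman's four-point condition \cite{Bun74}, familiar from Gaussian tree models \cite{PT86}. A finite tree is recovered from static boundary data in \cite{GR20}. The distribution of partial fractions among the edges at a vertex is used in \cite{Piv07, Piv09, Eck16}. On a single edge we apply the theorem of de Branges.

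Section~2 collects auxiliary facts. The characterization is formulated in Section~3, where its necessity is proved. Sections~4 and~5 reconstruct the operator at a vertex and on an edge. In Section~6 we pass to the ends and prove sufficiency and uniqueness. Section~7 deals with stability and with potentials.

\section{Preliminaries}

We use the following {\bf notations}.
\begin{itemize}
\item $\F(Y)$ is the space of finitely supported functions on a set $Y$. For a function $a$ and a kernel $K$ on $Y$, and for $f,h\in\F(Y)$, we put $a(f)=\sum_x a(x)f(x)$, $Kf=\sum_y K(\cdot,y)f(y)$, and $K(f,h)=(Kf)(h)$. The argument $\la$ is often omitted.
\item The {\it weight} of a meromorphic function at $\mu$ is its Laurent coefficient at $(\mu-\la)^{-1}$.
\item Let $R$ be a real nonnegative definite kernel of finite rank. Then $\Ker R=\{f\in\F(Y)\colon Rf=0\}$ and $\Ran R=R\F(Y)$. A function belongs to $\Ran R$ if and only if it is annihilated by $\Ker R$. We equip $\Ran R$ with the norm for which $R$ is the reproducing kernel: if $R=\sum e_k\otimes e_k$ with real linearly independent $e_k$, then $\|\sum\beta_ke_k\|^2=\sum|\beta_k|^2$.
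\item Fix an interior vertex $o$, and let $\B_1$ be the set of branches at $o$. Suppose that $B\in\B_n$ is a branch at $v_B$ and begins with the edge $[v_B,w]$. If $w$ is interior, the branches at $w$ that do not contain $v_B$ are the {\it children} of $B$. All such children form $\B_{n+1}$. Removing the branches of $\B_n$ from $T$ leaves a finite tree $T_n$. Since $T$ is compact and $\bigcup_nT_n$ is dense, the diameters of the branches in $\B_n$ tend to zero uniformly.
\end{itemize}

\begin{df}
A {\it Stieltjes kernel} on $Y$ is a kernel of the form
$$
K(\la)=K_\iy+\sum_\mu\frac{R_\mu}{\mu-\la}.
$$
Here $\mu$ runs over a subset of $[0,\iy)$ without finite limit points, the kernels $K_\iy$ and $R_\mu$ are real and nonnegative definite, each $R_\mu$ has finite rank, and the series converges pointwise. For all other $\mu\in\mathbb C$ we put $R_\mu=0$.
\end{df}

Recall some facts about real symmetric meromorphic matrix functions $K$ that are {\it Nevanlinna}, that is, $\im K(\la)\ge0$ for $\im\la>0$ (see \cite{KK74, Lev96}). Such a function is Stieltjes if and only if it is holomorphic and nonnegative on $(-\iy,0)$. If it is holomorphic on $(-\iy,0]$, then
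\begin{equation}\label{nev}
K(\la)=K(0)+\la K_1+\sum_{\mu>0}\frac{\la R_\mu}{\mu(\mu-\la)},\qquad K_1\ge0,\quad R_\mu\ge0.
\end{equation}
In these two cases, respectively, $\rho K(\rho^2)$ and $(K(\rho^2)-K(0))/\rho$ are Nevanlinna functions of $\rho$. Hence the entries of $K$ are of bounded type in $\mathbb C\setminus[0,\iy)$. A scalar meromorphic Nevanlinna function is determined by its zeros and poles up to a constant factor.

\begin{lem}\label{lem:Liou}
Let $E$ be entire and of bounded type in $\mathbb C\setminus[0,\iy)$. If $E(\la)=O(|\la|^{1/2})$ as $\la\to-\iy$, then $E$ is constant.
\end{lem}

\begin{proof}
The function $E(\rho^2)$ is of bounded type in the upper and lower half-planes. By Krein's theorem \cite[Lecture~16]{Lev96}, it is of exponential type, and its type is given by its growth along the imaginary axis. So the type is zero. A function of zero type that is $O(|\rho|)$ on a line is linear, and $E(\rho^2)$ is even.
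\end{proof}

The {\it transfer matrix} of a finite measure $\om$ on $[0,\ell]$ maps $(u(0),u'(-0))^t$ to $(u(\ell),u'(\ell+0))^t$ for the solutions of $du'=-\la u\,d\om$. The next proposition is a form of Krein's theorem.

\begin{prop}\label{prop:string}
Let $\T=\left(\begin{smallmatrix}A&S\\C&D\end{smallmatrix}\right)$ be a real entire matrix function with $\det\T=1$ and $\T(0)=\left(\begin{smallmatrix}1&\ell\\0&1\end{smallmatrix}\right)$, $\ell>0$. Suppose that
\begin{equation}\label{Lam}
\Lambda:=\frac1S\begin{pmatrix}-A&1\\1&-D\end{pmatrix}
\end{equation}
has the form \eqref{nev}. Then $\T$ is the transfer matrix of a unique finite measure $\om$ on $[0,\ell]$. As $\la\to-\iy$, the entry $\Lambda_{12}$ is bounded and $\Lambda_{11}/\la\to\om(\{0\})$.
\end{prop}

\begin{proof}
Put $W(\rho)=\diag(1,\rho^{-1})\T(\rho^2)\diag(1,\rho)$. This is a real entire matrix function with $\det W=1$ and $W(0)=I$. Since $\Lambda(0)\le0$, the function $\Lambda(\rho^2)/\rho$ is Nevanlinna. This means that $W(\rho)$ does not increase the form $\im(\bar y_1y_2)$ when $\im\rho>0$. By the theorem of de Branges \cite{dB68}, \cite[Chapter~5]{Rem18}, every $W$ with these properties is the monodromy matrix of a unique system
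$$
y_1'=\rho(Hy)_2,\qquad y_2'=-\rho(Hy)_1
$$
on a finite interval, with real $H(t)\ge0$ of trace $1$. The symmetry $W(-\rho)=\diag(1,-1)W(\rho)\diag(1,-1)$ and uniqueness give $H=\diag(h_1,h_2)$. The substitution $x=\int h_2\,dt$, $d\om=h_1\,dt$, $u=y_1$, $u'=\rho y_2$ identifies such systems with finite measures on $[0,\ell]$, where $\ell=S(0)$. The last assertion is a standard property of strings \cite{KK74}.
\end{proof}

We turn to the direct problem. The inequality $|u(x)-u(y)|^2\le d(x,y)\int_T|u'|^2dx$ is sharp, and it shows that $H^1$ is compactly embedded in $C(T)$. Hence $G$ is a continuous Stieltjes kernel on $T$, its weight at $0$ is the constant $1/\om(T)$, and
\begin{equation}\label{dist}
\lim_{\la\to0}\bigl(G(x,x)+G(y,y)-2G(x,y)\bigr)=d(x,y).
\end{equation}
For $t\in T$, the kernel $G-G(\cdot,t)\otimes G(\cdot,t)/G(t,t)$ is the Green kernel of the problem with the additional condition $u(t)=0$. That problem splits over the components of $T\setminus\{t\}$. Consequently,
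\begin{equation}\label{markov}
G(x,y)\,G(t,t)=G(x,t)\,G(t,y),\qquad t\in[x,y].
\end{equation}
For $\la<0$ we have $G(t,t)>0$. Applying \eqref{markov} along a fine subdivision of $[x,y]$, we get $G(x,y)>0$.

\begin{lem}\label{lem:uc}
Let $B$ be a branch at $v$, and let $u$ be a solution with no sources in $B$. If $u=0$ on $X_B$, then $u=0$ on $B\cup\{v\}$.
\end{lem}

\begin{proof}
Take $o=v$, and let $B'\in\B_n$, $B'\subset B$. Put $s=\sup_{B'}|u|$. Use in \eqref{weak} the function $\chi$ equal to $\bar u-\bar u(v_{B'})$ on $B'$ and to zero elsewhere. Since $u$ vanishes at a point of $B'$, we obtain
$$
s^2\le\diam B'\int_{B'}|u'|^2dx\le2|\la|\,\om(T)\diam B'\cdot s^2 .
$$
So $u=0$ on all such $B'$ when $n$ is large. On the remaining finite tree, apply uniqueness for the Cauchy problem edge by edge, moving toward $v$.
\end{proof}

\section{Spectral Data Characterization}

Let $T$ be a tree as in Section~1, and let $G(\la;x,y)$ be a kernel on $X$ that is meromorphic in $\la$. We impose four conditions.

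\medskip
\noindent1. \textsc{(Representation)} $G$ is a Stieltjes kernel, its weight $R_0$ at zero is a constant $c>0$, and \eqref{dist} holds for $x,y\in X$.

\medskip
\noindent2. \textsc{(Four points)} For $\la<0$, all the values of $G$ are positive, and
\begin{equation}\label{four}
G(x,y)\,G(x',y')=G(x,y')\,G(x',y)\le G(x,x')\,G(y,y')
\end{equation}
whenever $x,x',y,y'\in X$ and the arcs $[x,x']$ and $[y,y']$ have at most one common point.

\medskip
\noindent3. \textsc{(Positivity)} Let $B$ be a branch at an interior vertex $v$, and let $k,l\in X$ lie in two other, distinct branches at $v$. Then
\begin{equation}\label{GB}
G_B(x,y):=G(x,y)-\frac{G(x,k)\,G(y,l)}{G(k,l)},\qquad x,y\in X_B,
\end{equation}
is a Stieltjes kernel.

\medskip
For the last condition, let $R_\mu$ be the weight of $G$ at $\mu\in\mathbb C$. If $f\in\Ker R_\mu$, then $Gf$ is holomorphic at $\mu$. We say that $G$ {\it decouples at $\mu$ along} $Z\subset X$ if
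\begin{itemize}
\item $\Ker R_\mu$ is the sum of its two subspaces supported in $Z$ and in $X\setminus Z$, and
\item $G(\mu;f,h)=0$ for all $f$ in the first subspace and all $h$ in the second.
\end{itemize}
When $\mu$ is not a pole, this just says that $G(\mu;x,y)=0$ for $x\in Z$, $y\notin Z$.

\medskip
\noindent4. \textsc{(Irreducibility)} At no $\mu\in\mathbb C$ does $G$ decouple along a set $X_B$, where $B$ is a branch at an interior vertex, or along a set $\{\xi\}$, where $\xi$ is an end.

\begin{prop}[Necessity]\label{prop:nc}
The boundary Green kernel of any nonzero finite measure on $T$ satisfies conditions 1--4.
\end{prop}

\begin{thm}[Sufficiency and uniqueness]\label{thm:sc}
Every kernel satisfying conditions 1--4 is the boundary Green kernel of exactly one nonzero finite measure on $T$.
\end{thm}

The tree need not be known in advance. Formula \eqref{dist} gives the metric on $X$, and $T$ is the union of the arcs between the points of $X$, so it is determined up to isometry. Thus Inverse Problem~\ref{ip} has at most one solution. For a star with $m$ edges, the equalities in \eqref{four} say that $G$ is the sum of a diagonal matrix and a matrix of rank one, and \textsc{Positivity} concerns the $m$ scalar functions on the diagonal.

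Neither of the last two conditions can be dropped. Attach an extra edge of positive mass to an inner point of an edge of $T$, and restrict the Green kernel to the old boundary. The result satisfies conditions 1--3, but it decouples at the eigenvalues of the extra edge clamped at the point of attachment. Next, for small $\varepsilon>0$, the matrix
$$
G(j,k)=\delta_{jk}+1-\frac1\la+\frac{\varepsilon^2jk}{1-\la},\qquad j,k=1,2,3,
$$
satisfies conditions 1, 2 and 4 on a star with three edges. A measure with this kernel would consist of two atoms, so one of the three functions \eqref{GB} would be constant. None of them is.

\begin{proof}[Proof of Proposition~\ref{prop:nc}]
Condition 1 was established in Section~2. Let $[v,w]$ be the shortest arc joining $[x,x']$ to $[y,y']$. By \eqref{markov}, each of the first two products in \eqref{four} equals the third one multiplied by $G(v,w)^2/(G(v,v)G(w,w))\le1$. Also by \eqref{markov}, $G_B$ is the Green kernel of $B$ with the Dirichlet condition at $v$. This gives conditions 2 and~3.

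Fix $\mu$. The space $\Ran R_\mu$ consists of the traces on $X$ of the eigenfunctions, and an eigenfunction is determined by its trace (Lemma~\ref{lem:uc}). A solution $u_f$ with the source $f$ exists if and only if $f$ annihilates the eigenfunctions. For $f,h\in\Ker R_\mu$ we have $u_f(h)=G(\mu;f,h)$. Hence decoupling along $Z$ has two consequences:
\begin{itemize}
\item[(a)] every eigenfunction is the sum of an eigenfunction vanishing on $Z$ and an eigenfunction vanishing on $X\setminus Z$;
\item[(b)] if $f\in\Ker R_\mu$ is supported in one of the sets $Z$, $X\setminus Z$, then $u_f$ can be chosen to vanish on the other.
\end{itemize}

Let $Z=X_B$, where $B$ is a branch at $v$. By (a), (b) and Lemma~\ref{lem:uc}, all the eigenfunctions and all the solutions $u_f$, $f\in\Ker R_\mu$, vanish at $v$. Therefore there is a solution $u$ with the source $\delta_v$, and $u(f)=u_f(v)=0$ for $f\in\Ker R_\mu$. Subtracting an eigenfunction, we make $u$ vanish on $X$. Lemma~\ref{lem:uc} gives $u=0$, which is impossible.

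Let $Z=\{\xi\}$, where $\xi$ is an end. As $\xi$ is not isolated in $X$, (a) shows that all the eigenfunctions vanish at $\xi$. By (b), some solution with the source $\delta_\xi$ vanishes on $X\setminus\{\xi\}$. It then vanishes on every branch not containing $\xi$, hence on $T$, which is again impossible.
\end{proof}

In Sections 4--6, the kernel $G$ satisfies conditions 1--4.

\section{Reconstruction at a Vertex}

The following notion describes a branch as seen from its vertex and from its boundary.

\begin{df}\label{df:port}
Let $K$ be a Stieltjes kernel on $Y$ with weights $R_\mu$, where $R_0=0$. A triple $(m,\psi,K)$ is a {\it port} if there are real functions $b_\mu\in\Ran R_\mu$ and a number $m_1\ge0$ such that
\begin{equation}\label{port}
\psi(\la;x)=1+\sum_{\mu>0}\frac{\la\,b_\mu(x)}{\mu(\mu-\la)},\qquad
m(\la)=m_1\la+\sum_{\mu>0}\frac{\la\,\|b_\mu\|^2}{\mu(\mu-\la)},
\end{equation}
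and $\psi(\mu;\cdot)\notin\Ran R_\mu$ for every $\mu\in\mathbb C$ with $b_\mu=0$.
\end{df}

In particular, there is no $\mu$ at which all the functions $\psi(\cdot\,;x)$ vanish. The triple $(0,1,0)$ on a single point is a port. A finite direct sum $(\sum m_i,\psi,\bigoplus K_i)$ of ports on disjoint sets is a port. The expansions \eqref{port} imply that the kernel $\left(\begin{smallmatrix}m&\psi\\\psi&K\end{smallmatrix}\right)$ is Nevanlinna. By the Cauchy-Schwarz inequality, they also give
\begin{equation}\label{psi1}
|\psi(\la;x)-1|^2\le|\la|\,m'(0)\,K(0;x,x),\qquad\la<0.
\end{equation}

\begin{lem}\label{lem:germ}
Let $(m,\psi,K)$ be a port and $\mu\in\mathbb C$. Let $a(\la)$ be meromorphic near $\mu$, and let $f(\la)\in\F(Y)$ be holomorphic near $\mu$ and supported in a fixed finite set. Put
$$
u=\psi a+Kf,\qquad j=ma+\psi(f).
$$
(i) If $u(y)$ is holomorphic at $\mu$ for every $y$, then so are $a$ and $j$.

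\noindent(ii) One can choose $a$ and $f$ so that $u$ is holomorphic at $\mu$ and $(a(\mu),j(\mu))$ is any prescribed pair of numbers.
\end{lem}

\begin{proof}
Write $b=b_\mu$, $R=R_\mu$. Suppose that $b=0$. Choose $h\in\Ker R$ with $\psi(\mu;h)=1$. The relation $u(h)=\psi(h)a+K(f,h)$ shows that $a$ is holomorphic, and then so is $j$. For (ii), take a constant $a$ and $f=th$ with a suitable number $t$.

Suppose that $b\ne0$. A pole of $a$ would produce a multiple pole of $u$, so $a$ is holomorphic. The weight of $u$ is $a(\mu)b+Rf(\mu)$. The weight of $j$ is $a(\mu)\|b\|^2+b(f(\mu))$, which is the scalar product in $\Ran R$ of the weight of $u$ with $b$. This proves (i). For (ii), take a constant $a$ and $f=f_0+t(\mu-\la)f_1$, where $Rf_0=-ab$ and $b(f_1)=1$.
\end{proof}

Fix an interior vertex $v$. For $\la<0$ and $x\in X$, put
$$
p(x)=\bigl(G(x,k)\,G(x,l)/G(k,l)\bigr)^{1/2},
$$
where $x,k,l$ lie in three different branches at $v$. The equalities in \eqref{four} allow us to replace $k$ or $l$, one at a time, without changing $p(x)$. So $p$ is well defined. For $x,y$ in different branches, computing $p(x)$ and $p(y)$ from one triple $x,y,k$ gives $G(x,y)=p(x)p(y)$. Therefore $G_B$ does not depend on $k$ and $l$, and
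$$
P:=G-\bigoplus_BG_B
$$
is a symmetric meromorphic kernel of rank one, equal to $p\otimes p$ for $\la<0$. Here $B$ runs over the branches at $v$. Expanding \eqref{GB} at $\la=0$ and using \eqref{dist}, we find that $G_B$ is holomorphic at $0$ and
\begin{equation}\label{GB0}
G_B(0;x,x)=\tfrac12\bigl(d(x,k)+d(x,l)-d(k,l)\bigr)=d(x,v).
\end{equation}

\begin{lem}\label{lem:vertex}
There exist a Stieltjes function $g_v$, a number $c_v\ge0$, and a function $\psi(\la;x)$ on $X$ with the following properties.

\noindent(i) For every branch $B$ at $v$, the restriction $\psi_B$ of $\psi$ to $X_B$ belongs to a port $(m_B,\psi_B,G_B)$ in which $m_B$ has no linear term, and
\begin{equation}\label{dec}
G=\bigoplus_BG_B+g_v\,\psi\otimes\psi,\qquad-\frac1{g_v}=c_v\la+\sum_Bm_B.
\end{equation}
(ii) The formulas $G(v,v)=g_v$, $G(v,x)=g_v\psi(x)$ extend $G$ to a Stieltjes kernel on $X\cup\{v\}$ with the same set of poles.

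\noindent(iii) If $\mu$ is a pole of $m_B$ but not of $G$, then $G(\mu;v,y)=0$ for $y\in X\setminus X_B$.
\end{lem}

\begin{proof}
{\bf Step 1.} Fix $\mu\in\mathbb C$, and denote the weights of $G$ and $G_B$ at $\mu$ by $R$ and $R_B$. The poles of $P$ are simple and lie in $[0,\iy)$. Let $\nu\ge-1$ be the least order at $\mu$ of the functions $P(x,x)$, attained at $x_0$. Since $P$ has rank one, the functions $q(x)=P(x,x_0)/P(x_0,x_0)$ are holomorphic at $\mu$, and
$$
P=\kappa(\la)\,(\mu-\la)^\nu\,q\otimes q,\qquad\kappa(\mu)\ne0.
$$
Put $a=q(\mu;\cdot)$, and let $a_B$, $q_B$ be the restrictions to $X_B$. For $f\in\F(X_B)$ and $h\in\F(X\setminus X_B)$ we have
\begin{equation}\label{off}
G(f,h)=\kappa(\la)\,(\mu-\la)^\nu\,q(f)\,q(h).
\end{equation}
We distinguish three types of points $\mu$ and apply \textsc{Irreducibility} to each.

{\it Type $0$: $\nu\ge0$.} Here $R=\bigoplus R_B$. If $\nu>0$ or $a_B\in\Ran R_B$, then \eqref{off} shows that $G$ decouples along $X_B$. Hence $\nu=0$ and $a_B\notin\Ran R_B$ for all $B$.

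{\it Type $+$: $\nu=-1$, $\kappa(\mu)>0$.} Here $R=\bigoplus R_B+\kappa(\mu)\,a\otimes a$, so $\Ker R$ consists of those $f\in\bigoplus\Ker R_B$ for which $a(f)=0$. Suppose that $a_B\in\Ran R_B$. Then $\Ker R$ is the sum of its parts supported in $X_B$ and outside $X_B$. For $f$ and $h$ in these parts, both $q(f)$ and $q(h)$ vanish at $\mu$, so $G$ decouples. Hence $a_B\notin\Ran R_B$ for all $B$.

{\it Type $-$: $\nu=-1$, $\kappa(\mu)<0$.} Here $R=\bigoplus R_B-|\kappa(\mu)|\,a\otimes a\ge0$. It follows that $a_B\in\Ran R_B$ for all $B$ and $|\kappa(\mu)|\sum_B\|a_B\|^2\le1$. If this inequality were strict, we would have $\Ker R=\bigoplus\Ker R_B$. Then $q(f)$ and $q(h)$ would both vanish at $\mu$, and $G$ would decouple. Hence
\begin{equation}\label{sum1}
|\kappa(\mu)|\sum_B\|a_B\|^2=1.
\end{equation}
If $a_B=0$ for some $B$, then $R$ is block diagonal with respect to $X_B$ and its complement. The value of \eqref{off} at $\mu$ is $-\kappa(\mu)\,\partial_\la q(\mu;f)\,a(h)$. Hence in this case $\partial_\la q_B(\mu;\cdot)\notin\Ran R_B$.

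\smallskip
{\bf Step 2.} Fix any $x\in X$. As $\la$ increases along the real axis, $P(\la;x,x)$ changes sign from plus to minus at the points of type $+$, from minus to plus at the points of type $-$, and nowhere else. The point $0$ is of type $+$. So the points $p_k$ of type $+$ and the points $z_k$ of type $-$ alternate:
$$
0=p_0<z_1<p_1<z_2<\dots
$$
This sequence is finite or tends to infinity. Put
\begin{equation}\label{gv}
g_v(\la)=-\frac c\la\prod_{k\ge1}\frac{1-\la/z_k}{1-\la/p_k},
\end{equation}
omitting the last denominator if the sequence ends with some $z_k$. By interlacing, $g_v$ is a Stieltjes function \cite[Lecture~27]{Lev96}.

All the zeros and poles of $P(x,x)/g_v$ have even order, and its value at $0$ is $1$. Let $\psi(x)$ be its meromorphic square root with $\psi(0;x)=1$. Then $P=g_v\,\psi\otimes\psi$, since the two sides have equal squares and equal weights at $0$.

Near a point of type $0$ or $+$, the function $\psi$ is $q$ times a nonvanishing holomorphic factor. Near a point $\mu$ of type $-$, it is $q/(\mu-\la)$ times such a factor. In the latter case the weight of $\psi_B$ is $b_{B,\mu}=ta_B$, where $g_v'(\mu)t^2=|\kappa(\mu)|$. So \eqref{sum1} becomes
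\begin{equation}\label{sum2}
\sum_B\|b_{B,\mu}\|^2=1/g_v'(\mu).
\end{equation}
At all other points put $b_{B,\mu}=0$. By Step~1, $\psi_B(\mu;\cdot)\notin\Ran R_B$ whenever $b_{B,\mu}=0$.

\smallskip
{\bf Step 3.} The function $-1/g_v$ has the form \eqref{nev}. It vanishes at $0$, and its weights are the numbers \eqref{sum2}. Let $c_v$ be its linear coefficient. Define $m_B$ and $\tilde\psi_B$ by the series \eqref{port} with $m_1=0$ and $b_\mu=b_{B,\mu}$. The series for $m_B$ converges by \eqref{sum2}, and the series for $\tilde\psi_B$ converges because $b_{B,\mu}(x)^2\le\|b_{B,\mu}\|^2R_B(x,x)$. We obtain \eqref{dec}.

The difference $\psi_B(x)-\tilde\psi_B(x)$ is entire and vanishes at $0$. It is of bounded type in $\mathbb C\setminus[0,\iy)$, because this is true of $\psi(x)^2=P(x,x)/g_v$ and of $\tilde\psi_B(x)$. As $\la\to-\iy$, we have $\psi(x)^2\le G(x,x)/g_v=O(|\la|)$, and $\tilde\psi_B$ satisfies \eqref{psi1}. Lemma~\ref{lem:Liou} yields $\psi_B=\tilde\psi_B$. This proves (i).

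\smallskip
{\bf Step 4.} For $f\in\F(X\cup\{v\})$, let $f_B$ be its restriction to $X_B$, and put $s=g_v\bigl(f(v)+\sum_B\psi_B(f_B)\bigr)$. From \eqref{dec} we get
$$
\im G(f,\bar f)=c_v|s|^2\im\la+\sum_B\im\bigl(m_B|s|^2+\bar s\,\psi_B(f_B)+s\,\psi_B(\bar f_B)+G_B(f_B,\bar f_B)\bigr).
$$
This is nonnegative for $\im\la>0$. The extended kernel is nonnegative definite for $\la<0$. Its new entries have poles only at the points of type $+$, and these are poles of $G$. This proves (ii).

In (iii), the point $\mu$ is of type $-$, $a_B\ne0$, and $R=0$. So $a\otimes a$ is block diagonal, that is, $a$ is supported in $X_B$. Then $\psi$ is holomorphic at $\mu$ outside $X_B$, while $g_v(\mu)=0$.
\end{proof}

\section{Reconstruction on an Edge}

Let $v$ be an interior vertex, $e=[v,w]$ an edge of length $\ell$, and $B$ the branch at $v$ that begins with $e$. If $w$ is interior, let $(m^w,\psi^w,G^w)$ be the direct sum of the ports of those branches at $w$ that do not contain $v$. If $w$ is a leaf, let it be the port $(0,1,0)$, and put $g_w=G(w,w)$. In both cases this is a port on $X_B$, and $G=G^w+g_w\,\psi^w\otimes\psi^w$ on $X_B$. Define $(m^v,\psi^v,G^v)$ on $X\setminus X_B$ in the same way, as the direct sum of the ports at $v$ other than $B$.

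Denote by $\mu_B$ the least pole of $m_B$, with $\mu_B=\iy$ if there is none.

\begin{lem}\label{lem:edge}
There is a finite measure $\om_e$ on $[v,w]$ whose transfer matrix $\T$ has the following property. If $a,a'\in\mathbb C$, $f\in\F(X_B)$, and $\psi_Ba+G_Bf=\psi^wa'+G^wf$, then
\begin{equation}\label{trans}
\T\begin{pmatrix}a\\(m_B+c_v\la)a+\psi_B(f)\end{pmatrix}=\begin{pmatrix}a'\\m^wa'+\psi^w(f)\end{pmatrix}.
\end{equation}
Moreover, $\om_e(\{v\})=c_v$, and $\mu_B$ is less than every pole of $m^w$.
\end{lem}

\begin{proof}
{\bf Step 1.} By \eqref{dec} at $v$ and at $w$, there is a meromorphic function $F$ such that
\begin{equation}\label{F}
G(x,y)=F\,\psi^v(x)\,\psi^w(y),\qquad x\in X\setminus X_B,\quad y\in X_B.
\end{equation}
Put $\theta=F/g_v$ and $\gamma=g_w-F^2/g_v$. Then
$$
\psi_B=\theta\psi^w,\qquad G_B=G^w+\gamma\,\psi^w\otimes\psi^w.
$$
In particular $\theta(0)=1$, and $\gamma(0)=\ell$ by \eqref{GB0}. Let $j$ and $j'$ be the second components of the two vectors in \eqref{trans}, and let $\sigma=\psi^w(f)$. The relation between $a$, $a'$ and $f$ gives
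\begin{equation}\label{lin}
j=(m_B+c_v\la)a+\theta\sigma,\qquad a'=\theta a+\gamma\sigma,\qquad j'=m^wa'+\sigma.
\end{equation}
Eliminating $\sigma$, we obtain \eqref{trans} with a real meromorphic matrix $\T=\left(\begin{smallmatrix}A&S\\C&D\end{smallmatrix}\right)$ such that
$$
\det\T=1,\qquad S=\gamma/\theta,\qquad\T(0)=\begin{pmatrix}1&\ell\\0&1\end{pmatrix}.
$$

Fix $\mu\in\mathbb C$. Apply Lemma~\ref{lem:germ}(ii) to the port $(m_B+c_v\la,\psi_B,G_B)$. We get two holomorphic germs $(a,j)$ that are linearly independent at $\mu$ and for which $f$ and $u=\psi_Ba+G_Bf$ are holomorphic. Since also $u=\psi^wa'+G^wf$, Lemma~\ref{lem:germ}(i) shows that the corresponding germs $(a',j')$ are holomorphic. Therefore $\T$ is entire.

\smallskip
{\bf Step 2.} We show that $\Gamma:=\left(\begin{smallmatrix}g_v&F\\F&g_w\end{smallmatrix}\right)$ is a Stieltjes function. Neither $\psi^v$ nor $\psi^w$ vanishes identically in $x$ at any point $\mu$. So by \eqref{F} the poles of $F$ are simple and are poles of $G$. The function $\det\Gamma=FS$ has no double poles. Hence every weight of $\Gamma$ has zero determinant and nonnegative diagonal entries, and so it is nonnegative definite. In particular, the series $\tilde F$ of the principal parts of $F$ converges.

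Choose $x,x'$ in two different branches at $v$ other than $B$. Choose $y,y'$ in two different branches at $w$ not containing $v$, or $y=y'=w$ if $w$ is a leaf. The inequality in \eqref{four} becomes
$$
F^2\le g_vg_w,\qquad\la<0.
$$
So the entire function $F-\tilde F$ is bounded as $\la\to-\iy$. It is of bounded type in $\mathbb C\setminus[0,\iy)$ by \eqref{F}, hence constant by Lemma~\ref{lem:Liou}. Thus $\Gamma$ is Nevanlinna and nonnegative on $(-\iy,0)$, as required.

\smallskip
{\bf Step 3.} Let $\Lambda$ be defined by \eqref{Lam}. Solving \eqref{lin} for $j$ and $-j'$, and using $m_B+c_v\la=-1/g_v-m^v$, we find
\begin{equation}\label{LamG}
\Lambda+\diag(m^v,m^w)=-\Gamma^{-1},\qquad m_B+c_v\la=\Lambda_{11}-\frac{\Lambda_{12}^2}{\Lambda_{22}+m^w}.
\end{equation}
Since $\Gamma$ is Stieltjes and $\det\Gamma\not\equiv0$, we have $\Gamma>0$ on $(-\iy,0)$. Hence $-\Gamma^{-1}$ is Nevanlinna and holomorphic on $(-\iy,0)$. It is holomorphic at $0$ by \eqref{LamG}, so it has the form \eqref{nev}. The functions $m^v$ and $m^w$ have no linear terms. Therefore $\Lambda$ has the form \eqref{nev}, provided that its weights are nonnegative definite.

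A pole $\mu$ of $\Lambda$ is a zero of $S$, so $AD=1$ at $\mu$. The weight of $\Lambda$ at $\mu$ is thus $\pm r\otimes r$ with a real vector $r$, $r_1r_2\ne0$. Suppose that the sign is negative. Let $\alpha_1,\alpha_2$ be the weights of $m^v,m^w$ at $\mu$. Then $\diag(\alpha_1,\alpha_2)-r\otimes r\ge0$, which forces $\alpha_2>r_2^2$. By \eqref{LamG}, the weight of $m_B$ equals
$$
-r_1^2-\frac{r_1^2r_2^2}{\alpha_2-r_2^2}<0,
$$
contrary to \eqref{port}. So the sign is positive, and Proposition~\ref{prop:string} provides the measure $\om_e$.

\smallskip
{\bf Step 4.} The Nevanlinna function $\Lambda_{22}+m^w$ equals $-1/\ell$ at $0$, and so it does not exceed $-1/\ell$ for $\la<0$. Dividing the second relation \eqref{LamG} by $\la$ and letting $\la\to-\iy$, we get $c_v=\om_e(\{v\})$.

If $m^w$ has a pole, then $\Lambda_{22}+m^w$ has a positive zero below all the poles of $\Lambda_{22}$ and $m^w$. At this zero $S\ne0$, since every zero of $S$ is a pole of $\Lambda_{22}$. By \eqref{LamG}, it is a pole of $m_B$.
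\end{proof}

\section{Proof of Sufficiency}

For a finite tree, the sets $\B_n$ are empty for large $n$, and the limits in this section are trivial. For an infinite tree, we must first exclude oscillations hidden at the ends.

\begin{lem}\label{lem:ends}
$\min_{B\in\B_n}\mu_B\to\iy$ as $n\to\iy$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:edge}, if $B'$ is a child of $B$ and $\mu_{B'}<\iy$, then $\mu_B<\mu_{B'}$. Suppose that the assertion fails. K\"onig's lemma gives nested branches $B_n\in\B_n$ for which $\mu_n:=\mu_{B_n}$ increases strictly to a finite limit $\mu$. The branches shrink to an end $\xi$. Put $v_n=v_{B_n}$. For large $n$, the number $\mu_n$ is not a pole of $G$, and Lemma~\ref{lem:vertex}(iii) gives
\begin{equation}\label{zero}
G(\mu_n;v_n,y)=0,\qquad y\in X\setminus X_{B_n}.
\end{equation}

Let $h_n=\delta_\xi-\delta_{v_n}$. By Lemma~\ref{lem:vertex}(ii), the function
$$
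G(h_n,h_n)=G_{B_n}(\xi,\xi)+g_{v_n}\bigl(\psi_{B_n}(\xi)-1\bigr)^2
$$
is Stieltjes. It is holomorphic at $0$, with the value $d(\xi,v_n)\to0$. Apply the Cauchy-Schwarz inequality to the Stieltjes expansion of $G(h_n,\delta_y)$. It shows that $G(\la;v_n,y)\to G(\la;\xi,y)$ locally uniformly away from the poles of $G$, for every $y\in X$.

By the maximum principle, $(\mu-\la)G(\la;v_n,y)$ converges uniformly near $\mu$. So \eqref{zero} gives $R_\mu(\xi,y)=0$ for $y\ne\xi$. The kernel $R_\mu$ is continuous, because \eqref{dist} implies $R_\mu(\delta_x-\delta_y,\delta_x-\delta_y)\le\mu\,d(x,y)$. Since $\xi$ is not isolated in $X$, we conclude that $\delta_\xi\in\Ker R_\mu$.

Finally, let $f\in\Ker R_\mu$ be supported in $X\setminus\{\xi\}$. The weight at $\mu$ of the extended kernel is nonnegative definite, so it annihilates $f$. Thus the functions $G(\la;\delta_{v_n},f)$ are holomorphic near $\mu$ and converge uniformly there. By \eqref{zero}, $G(\mu;\delta_\xi,f)=0$. So $G$ decouples at $\mu$ along $\{\xi\}$, a contradiction.
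\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
{\bf Step 1. The measure.} Let $B\in\B_n$ begin with the edge $e=[v,w]$. Relation \eqref{trans} with $f=0$ reads
$$
m_B+c_v\la=\frac{Am^w-C}{D-Sm^w}.
$$
Differentiate it at $0$, and use $C'(0)=-\om_e([v,w])$ and $\om_e(\{v\})=c_v$. This gives
$$
m_B'(0)=\om_e((v,w])+\sum_{B'}m_{B'}'(0),
$$
where $B'$ runs over the children of $B$. Consequently, there is a unique finite measure $\om$ on $T$ such that
\begin{equation}\label{om}
\om(\{o\})=c_o,\qquad\om=\om_e\ \text{ on }(v,w],\qquad\om(B)=m_B'(0)
\end{equation}
for all $n$ and $B\in\B_n$. It is the weak limit of the measures defined by the first two formulas on $T_n$ and having the mass $m_B'(0)$ at one point of each $B\in\B_n$. By \eqref{dec} at $o$, we have $\om(T)=1/c$.

Fix $\la<0$. Relations \eqref{port}, \eqref{psi1} and \eqref{GB0} give, for $B\in\B_n$ and $x,y\in X_B$,
\begin{equation}\label{small}
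\begin{gathered}
|m_B-\la\om(B)|\le\frac{\la^2\om(B)}{\mu_B},\\
|\psi_B(x)-1|^2\le|\la|\,\om(T)\diam B,\qquad|G_B(x,y)|\le\diam B.
\end{gathered}
\end{equation}

\smallskip
{\bf Step 2. The Green function.} Fix $y\in X$. At the vertices, put $u(v)=G(v,y)$, using Lemma~\ref{lem:vertex}(ii) if $v$ is interior. For $B\in\B_n$, let $f_B=\delta_y$ if $y\in B$ and $f_B=0$ otherwise, and put
$$
j_B=m_Bu(v_B)+\psi_B(f_B).
$$
By \eqref{dec} at $o$, we have $\la c_ou(o)+\sum_{B\in\B_1}j_B=0$. If $B$ begins with $[v,w]$, then both $\psi_Bu(v)+G_Bf_B$ and $\psi^wu(w)+G^wf_B$ equal $G(\cdot,y)$ on $X_B$. So \eqref{trans} applies. It shows that $u$ extends to this edge as a solution of $du'=-\la u\,d\om$ with $u'(v+0)=j_B$. The value $u'(w+0)$ is the sum of $j_{B'}$ over the children of $B$, or $f_B(w)$ if $w$ is a leaf.

Integrating by parts over $T_n$, we obtain for any $\chi$ of class $H^1$ on $T_n$ that
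\begin{equation}\label{parts}
\int_{T_n}u'\chi'\,dx-\la\int_{T_n}u\chi\,d\om=\sum_{B\in\B_n}m_B\,u(v_B)\chi(v_B)+r_n(\chi).
\end{equation}
Here $r_n(\chi)=\chi(y)$ if $y\in T_n$, and $r_n(\chi)=\psi_B(y)\chi(v_B)$ if $y\in B\in\B_n$.

Take $\chi=u$. We have $m_B\le0$, and $r_n(u)\le G(y,y)$ by \eqref{dec}. Hence $\int_{T_n}|u'|^2dx\le G(y,y)$ for all $n$, so $u$ extends to an element of $H^1$.

Now let $\chi\in H^1$ and $n\to\iy$. By \eqref{small}, Lemma~\ref{lem:ends} and the uniform continuity of $u\chi$, the sum in \eqref{parts} differs from $\la\int_{T\setminus T_n}u\chi\,d\om$ by a quantity tending to zero. Also $r_n(\chi)\to\chi(y)$. Thus $u$ is the solution of \eqref{weak} with the source $\delta_y$.

At a leaf $x$ we have $u(x)=G(x,y)$ by definition. If $x$ is an end and $x\in B\in\B_n$, then
$$
G(x,y)=\psi_B(x)u(v_B)+(G_Bf_B)(x),
$$
and the right-hand side tends to $u(x)$ by \eqref{small}. So $G$ coincides with the boundary Green kernel of $\om$ for $\la<0$, and hence for all $\la$.

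\smallskip
{\bf Step 3. Uniqueness.} Let $\tilde\om$ be any measure with the boundary Green kernel $G$, and let $\tilde G$ be its Green kernel on $T$. Fix an interior vertex $v$, and put $\tilde\psi=\tilde G(\cdot,v)/\tilde G(v,v)$. By \eqref{markov},
$$
P(x,x)=\tilde G(v,v)\,\tilde\psi(x)^2.
$$
So the Stieltjes function $\tilde G(v,v)$ has the same sign as $P(x,x)$ on the real axis. Its poles and zeros are therefore the points $p_k$ and $z_k$, and its weight at $0$ is $c$. Hence $\tilde G(v,v)=g_v$, and $\tilde\psi=\psi$ on $X$.

Let $B$ be a branch at $v$. Denote by $\eta_k$ and $e_k$ its eigenvalues and its orthonormal eigenfunctions under the Dirichlet condition at $v$, and put $\beta_k=\eta_k\int_Be_k\,d\tilde\om$. The derivative of $\tilde\psi$ at $v$ in the direction of $B$ is $\tilde m_B=\la\int_B\tilde\psi\,d\tilde\om$. The eigenfunction expansion and Parseval's identity give
$$
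\tilde\psi=1+\sum_k\frac{\la\,\beta_ke_k}{\eta_k(\eta_k-\la)}\quad\text{on }B,\qquad
\tilde m_B=\sum_k\frac{\la\,\beta_k^2}{\eta_k(\eta_k-\la)}.
$$
By Lemma~\ref{lem:uc}, the eigenfunctions belonging to one eigenvalue $\mu$ have linearly independent traces on $X_B$. So the weight of $\tilde m_B$ at $\mu$ equals $\|b_{B,\mu}\|^2$, that is, $\tilde m_B=m_B$. In particular, $\tilde\om(B)=m_B'(0)$. Since $\tilde\om(T)=1/c$, it follows from \eqref{dec} that $\tilde\om(\{v\})=c_v$.

Consider the solution on $B$ with the source $f\in\F(X_B)$ and the value $a$ at $v$. Its trace on $X_B$ is $\psi_Ba+G_Bf$, and by Green's formula its derivative at $v$ is $m_Ba+\psi_B(f)$. The same holds for the branches at $w$. Therefore the transfer matrix of $\tilde\om$ on $[v,w]$ satisfies \eqref{trans} and equals $\T$. By Proposition~\ref{prop:string}, $\tilde\om=\om_e$ on $[v,w]$. Thus $\tilde\om$ satisfies \eqref{om}, and $\tilde\om=\om$.
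\end{proof}

\section{Stability and Recovery of Potentials}

The first theorem of this section shows that the correspondence between measures and kernels is continuous in both directions. For strings, results of this type go back to Kasahara \cite{Kas75}.

\begin{thm}
Let $\om_n$ and $\om$ be nonzero finite measures on $T$ with the boundary Green kernels $G_n$ and $G$. Then $\om_n\to\om$ weakly if and only if $G_n(\la;x,y)\to G(\la;x,y)$ for all $\la<0$ and $x,y\in X$.
\end{thm}

\begin{proof}
The embedding $H^1\subset C(T)$ is compact. So weak convergence of the measures implies norm convergence of the forms $\int u\chi\,d\om_n$ on $H^1$, and hence convergence of the kernels.

Conversely, for $\la<0$ we have
$$
0\le G_n(\la;x,x)-\frac1{|\la|\,\om_n(T)}\le\diam T.
$$
Indeed, the middle term increases with $\la$. Its limit at $0$ is the supremum of $u(x)^2$ over real $u$ with $\int u\,d\om_n=0$ and $\int|u'|^2dx\le1$, and each such $u$ vanishes somewhere. Taking a fixed $\la$ close to $0$, we see that the masses $\om_n(T)$ are bounded and bounded away from zero. Every weak limit point of $\{\om_n\}$ has the kernel $G$, so it equals $\om$ by Theorem~\ref{thm:sc}.
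\end{proof}

Suppose now that $T$ has finite total length and that $q\in L_1(T)$ is real. Let $\mathcal L$ be the operator $-y''+qy$ in $L_2(T)$ generated by the form $\int_T(|y'|^2+q|y|^2)\,dx$ on $H^1$. Denote its eigenvalues by $\la_0<\la_1\le\dots$ and its real orthonormal eigenfunctions by $y_n$.

\begin{thm}\label{thm:SL}
The spectral data $\{\la_n,y_n|_X\}_{n\ge0}$ determine the tree $T$, finite or infinite, and the potential $q$.
\end{thm}

\begin{proof}
The Green kernel of $\mathcal L$ is positive for $\la<\la_0$, by the argument following \eqref{markov}. So we may take $h:=y_0>0$ on $T$. Multiplication by $h$ is an automorphism of $H^1$, and
$$
\int_T\bigl(|(hu)'|^2+(q-\la_0)|hu|^2\bigr)dx=\int_Th^2|u'|^2dx.
$$
Let $\tilde T$ be the same tree with the length element $d\tilde x=dx/h^2$, and let $d\om=h^2dx$. Problem \eqref{weak} on $\tilde T$ has the eigenvalues $\la_n-\la_0$ and the eigenfunctions $y_n/h$. Since $\om$ has full support, the given data determine its boundary Green kernel by \eqref{expG}. Theorem~\ref{thm:sc} and \eqref{dist} then determine $\tilde T$ and $\om$. It remains to use the formulas
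$$
h^4=d\om/d\tilde x,\qquad dx=h^2d\tilde x,\qquad q=\la_0+h''/h.\qedhere
$$
\end{proof}

\end{document}
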